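# Spectral convergence of radial, Cartesian and convex perfectly matched layers for scattering resonances

Claude

*Autonomous unpublished manuscript*

**Abstract.** Halla proved that simultaneous truncation and discretization of a radial complex scaling approximates scattering resonances without spurious eigenvalues, and left the Cartesian case open. We prove such a theorem, with the same convergence rates, in every dimension and for a class of Lipschitz scalings that contains radial, Cartesian, polyhedral and strictly convex layers. For radial scalings we remove the smoothness and monotonicity assumptions on the profile. For general scalings we need one condition on the truncation boundary and one on the mesh. Cartesian counterexamples show that neither can be omitted.

## 1. Introduction

Complex scaling, also called the perfectly matched layer (PML) method, turns an exterior resonance problem into a linear eigenvalue problem. This problem is then truncated and discretized. We ask whether the computed eigenvalues converge to the resonances, and to nothing else, when both approximations are refined together.

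**Previous results.** For radial scalings, Kim and Pasciak [1] treated truncation followed by discretization on a fixed domain. Halla [2] treated simultaneous approximation and truncationless methods in $\mathbb R^3$, and obtained convergence rates. He uses $\tilde r=(1+i\tilde\alpha(r))r$, where $\tilde\alpha$ is nondecreasing, is $C^2$ in the layer, and satisfies two conditions at infinity. His sequel [3] treats anisotropic media, again with radial scalings. The proof in [2] rests on weak T-coercivity with a multiplication operator $T$. Its conclusion notes that no such explicit operator is known for Cartesian scalings.

For Cartesian scalings in $\mathbb R^2$, Kim and Pasciak [4] studied the essential spectrum, and Kim [5] proved convergence of resonances under rectangular truncation. Simultaneous discretization is not covered there.

Much more is known for scattering at real frequencies. See [6] for smooth convex layers, [7, 8] for Cartesian layers, and [9, 10] for recent frequency-explicit Cartesian estimates. To my knowledge, simultaneous spectral convergence has not been proved for Cartesian or polyhedral layers.

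**What is new.**

1. Theorems 2 and 3 prove simultaneous spectral convergence in every dimension for a general class of scalings, including Cartesian and polyhedral ones. No relation between layer width and mesh size is required.
2. For radial scalings it suffices that $\alpha=(r\tilde\alpha)'$ is nonnegative, locally bounded, and has a limit in $(0,\infty]$. This strictly contains the profile class of [2] (Corollary 4).
3. For Cartesian tensor-product spaces, no condition on the distant mesh is needed. This covers strongly graded meshes and truncationless methods (Theorem 5).
4. For Cartesian scalings, throughout an open sector, no support-preserving operator $T$ gives weak T-coercivity. Truncations and meshes that are harmless in the radial case can produce spurious eigenvalues there (Theorem 6).

Our constants are not explicit in the frequency. Cartesian profiles must be bounded and have a common limit. For $d\ge3$, the convex layers and the discontinuous Cartesian profiles require a bound on the scaling angle.

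As in [2, 11], we view truncation as a Galerkin method. We replace T-coercivity by an argument in the spirit of limit operators [12], combined with a Liouville theorem on cylinders. The proof of the latter borrows the complex Gaussian kernel of Baouendi and Treves [13].

## 2. Setting and results

We write $z\cdot z'=\sum z_jz_j'$ without conjugation, $\hat x=x/|x|$, and $\langle x\rangle=(1+|x|^2)^{1/2}$. The $H^1$ and $L^2$ norms are $\|\cdot\|$ and $\|\cdot\|_0$.

### 2.1 Scalings

Let $d\ge1$, and let $\Omega\subset\mathbb R^d$ be open with compact, possibly empty, complement. Put $X=H^1_0(\Omega)\subset H^1(\mathbb R^d)$. Let $\gamma:\mathbb R^d\to\mathbb C^d$ be Lipschitz, with $\gamma(x)=x$ on a nonempty open set $O\supset\Omega^c$. Define
$$J=D\gamma,\quad m=\det J,\quad A=mJ^{-1}J^{-T},\quad q(x,y)=(\gamma(x)-\gamma(y))\cdot(\gamma(x)-\gamma(y)).$$
We assume the following, with constants $c,r_0>0$.

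* **(S1)** $\operatorname{Im}q(x,y)\ge0$ and $|q(x,y)|\ge c|x-y|^2$ for all $x,y$.
* **(S2)** There is $\zeta\neq0$ with $0<\arg\zeta\le\pi/2$ such that, for every $\varepsilon>0$,
$$|\gamma(x)-\gamma(y)-\zeta(x-y)|\le\varepsilon|x-y|+C_\varepsilon .$$
* **(S3)** The translates of $J$ are relatively compact in $L^1_{\rm loc}$.
* **(S4)** On every ball of radius $r_0$ there is a constant $\eta$ with $|\eta|=1$ and $\operatorname{Re}(\eta A\xi\cdot\bar\xi)\ge c|\xi|^2$ a.e., for all $\xi\in\mathbb C^d$.

By Lemma 7 below, (S1) bounds $|m|$ from below, so $A$ is bounded. The scaled form is
$$a_\lambda(u,v)=\int A\nabla u\cdot\nabla\bar v-\lambda m\,u\bar v .$$
Let $L(\lambda):X\to X$ be the operator representing it. We work on
$$\Lambda=\mathbb C\setminus\zeta^{-2}[0,\infty),$$
and write $\lambda=\omega^2$ with $\operatorname{Im}(\zeta\omega)>0$.

There are three main examples. Profiles are measurable, $\sigma>0$, and $0<\vartheta<\pi/2$.

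* **(R) Radial.** $\gamma(x)=\tilde r(|x|)\hat x$ with $\tilde r(r)=r+i\int_0^r\alpha$. Here $\alpha\ge0$ is locally bounded, vanishes on $[0,r_1]$ where $\Omega^c\subset B(0,r_1)$, and has a limit $\alpha_\infty\in(0,\infty]$. We use $|\tilde r|$ as a new radial variable, which makes $\gamma$ Lipschitz.
* **(C) Cartesian.** $\gamma_j(x)=x_j+i\int_0^{x_j}\sigma_j$, where $0\le\sigma_j\le\tan\vartheta$ and $\sigma_j(t)\to\sigma$ as $|t|\to\infty$. Further, $\sigma_j=0$ on $(-w_j,w_j)$, where $w_j>0$ and $\Omega^c\subset\prod(-w_j,w_j)$. Either all $\sigma_j$ are continuous, or $d\vartheta<\pi$.
* **(K) Convex.** $K$ is a convex polytope or a strictly convex body with $\Omega^c$ in its interior, and $P$ is the nearest-point projection onto $K$. On $K$ put $\gamma(x)=x$. Outside $K$ put $t=|x-Px|$, $\nu=(x-Px)/t$ and $\gamma(x)=x+i\nu\int_0^t\alpha$. Here $0\le\alpha\le\tan\vartheta$, $\alpha(t)\to\sigma$, and $d\vartheta<\pi$.

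The condition $d\vartheta<\pi$ is automatic for $d\le2$.

Let
$$\Phi_\omega(\rho)=\tfrac i4\Big(\frac{\omega}{2\pi\rho}\Big)^{d/2-1}H^{(1)}_{d/2-1}(\omega\rho),$$
continued analytically from $\omega,\rho>0$, and put $R_\omega f=\Phi_\omega(|\cdot|)*f$. A function is *outgoing* if it equals $R_\omega g$ outside a ball, for some compactly supported $g\in L^2$. As usual [14], $\omega$ is a *resonance* if $(\Delta+\omega^2)u=0$ has a nonzero outgoing solution in $\Omega$ that is locally in $H^1_0(\Omega)$.

**Theorem 1.** Assume (S1)–(S4). For every $\lambda=\omega^2\in\Lambda$, the operator $L(\lambda)$ is Fredholm of index zero. Its kernel is isomorphic to the space of outgoing solutions at $\omega$, by a map that preserves restrictions to $O$. The eigenvalues are discrete in $\Lambda$. Every generalized eigenfunction $u$ at $\omega^2$ satisfies $e^{b|x|}u\in H^1$ for all $b<\operatorname{Im}(\zeta\omega)$.

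### 2.2 The main theorem

Let each $X_n\subset X$ be finite dimensional, or equal to $H^1_0(\Omega_n)$ for a bounded open $\Omega_n\subset\Omega$. Let $L_n(\lambda)$ represent $a_\lambda$ on $X_n$. We call $(X_n)$ **spectrally convergent** if the following two statements hold.

1. On each compact subset of $\Lambda$ free of eigenvalues of $L$, the inverses $L_n(\lambda)^{-1}$ exist and are uniformly bounded for large $n$.
2. Let $\lambda_0\in\Lambda$ be an eigenvalue with generalized eigenspace $E$ and maximal Jordan chain length $\kappa$. Put
$$\delta_n=\max_{u\in E,\ \|u\|=1}\operatorname{dist}(u,X_n),\qquad \delta_n^*=\max_{u\in E,\ \|u\|=1}\operatorname{dist}(\bar u,X_n).$$
Every sufficiently small disc about $\lambda_0$ contains, for large $n$, exactly $\dim E$ eigenvalues $\lambda_n$ of $L_n$, counted with algebraic multiplicity. These eigenvalues, their mean, and their normalized eigenfunctions $u_n$ satisfy
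$$|\lambda_n-\lambda_0|^\kappa+|\lambda_n^{\rm mean}-\lambda_0|\le C\delta_n\delta_n^*,\qquad \operatorname{dist}(u_n,\ker L(\lambda_0))\le C(|\lambda_n-\lambda_0|+\delta_n).$$

The following sets record where the scaling differs from a dilation:
$$N_\varepsilon=\{x:|J(x)-\zeta I|>\varepsilon\},\qquad \Sigma_\varepsilon=\{y:B(y,1)\cap N_\varepsilon\text{ has positive measure}\}.$$
For (R) they are bounded. For (C) they extend to infinity along the coordinate hyperplanes. We impose three conditions on the spaces.

* **(G1)** $\operatorname{dist}(u,X_n)\to0$ for every $u\in X$.
* **(G2)** If $\chi\in C_c^\infty(\mathbb R^d)$ is constant near $\Omega^c$, then $\operatorname{dist}(\chi u,X_n)\le o(1)\|u\|$ uniformly for $u\in X_n$.
* **(G3)** Fix $\varepsilon>0$, and suppose that $y_n\in\Sigma_\varepsilon$ and $|y_n|\to\infty$ along a subsequence. Put $Y_n=\{u(\cdot+y_n):u\in X_n\}$. Then there are a further subsequence, orthonormal coordinates $(x',x'')\in\mathbb R^k\times\mathbb R^{d-k}$ with $0\le k\le d$, and a possibly empty open cylinder $D=\mathbb R^k\times U$, such that:
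  * (a) $\gamma(\cdot+y_n)-\gamma(y_n)$ converges locally uniformly to a map of the form $(\gamma_0(x'),\zeta x'')$.
  * (b) Each $\varphi\in C_c^\infty(D)$ is the $H^1$ limit of functions in $Y_n$ supported in a fixed ball.
  * (c) Let $u_n\in Y_n$ converge weakly in $H^1_{\rm loc}$ to $u$ along a subsequence, and let $\chi\in C_c^\infty(\mathbb R^d)$. Then $\chi u\in H^1_0(D)$, and $\|\chi u_n-v_n\|\to0$ for some $v_n\in Y_n$ supported in a fixed ball.

**Theorem 2.** Under (S1)–(S4) and (G1)–(G3), the sequence $(X_n)$ is spectrally convergent.

### 2.3 Concrete schemes

Let $D_n\supset B(0,\ell_n)$ be bounded open convex sets, with $\ell_n\to\infty$. Call $y\in\partial D_n$ *regular* if it has a unique outer unit normal $\nu_n(y)$. Consider the condition

* **(N)** For every $R>0$,
$$\sup_{y\in\partial D_n\text{ regular}}\int_{B(y,R)}\big(|(J-\zeta I)\nu_n(y)|+|(J-\zeta I)^T\nu_n(y)|\big)\,dx\to0 .$$

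Let $\Omega_n\subset\Omega\cap D_n$ be open sets that agree with $D_n$ outside a fixed ball. Assume that they *exhaust* $\Omega$, meaning that they eventually contain each compact subset of $\Omega$.

**Theorem 3.** Assume (S1)–(S4) and (N). Then $X_n=H^1_0(\Omega_n)$ is spectrally convergent.

If the $\Omega_n$ are polyhedral, the same holds for the Lagrange spaces $X_n\subset H_0^1(\Omega_n)$ of fixed degree $p\ge1$ on uniformly shape-regular simplicial meshes that satisfy

* **(M)** For all $\varepsilon,R>0$, the largest diameter of an element meeting $\Sigma_\varepsilon+B(0,R)$ tends to zero.

Condition (M) holds whenever the global mesh size $h_n$ tends to zero. Suppose in addition that $\Omega$ is Lipschitz polyhedral, $\Omega_n=\Omega\cap D_n$, and $E\subset H^{1+s}(\Omega)$ with $0<s\le p$. Cutting off at radius $\ell_n$, and using Theorem 1 and Scott–Zhang interpolation, gives $\delta_n=\delta_n^*\le C(e^{-b\ell_n}+h_n^s)$. Hence, with $\lambda_0=\omega_0^2$,
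$$|\lambda_n-\lambda_0|^\kappa+|\lambda_n^{\rm mean}-\lambda_0|\le C_b\,(e^{-2b\ell_n}+h_n^{2s})\qquad\text{for } 0<b<\operatorname{Im}(\zeta\omega_0).$$

Call $(D_n)$ *asymptotically round* if $\sup_y|\nu_n(y)-\hat y|\to0$.

**Corollary 4.** The families (R), (C) and (K) satisfy (S1)–(S4). Moreover:

1. For (R), conditions (G1) and (G2) alone imply spectral convergence. They hold for arbitrary exhausting truncations. They also hold for Lagrange subspaces of $X$ on such truncations, or on a compactification, whose meshes are shape regular and refined on each bounded set.
2. For (C), condition (N) holds for axis-parallel boxes of any aspect ratio, and for asymptotically round domains. Condition (M) holds if the mesh size tends to zero on each set $\{\min_j|x_j|\le R\}$.
3. For (K), condition (N) holds for asymptotically round domains. If $K$ is strictly convex, it holds for all convex $D_n$.

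For (C), tensor structure can replace (G3). Let $V^1_n,\dots,V^d_n\subset H^1(\mathbb R)$ be finite-dimensional spaces that are closed under conjugation and satisfy (G1) in $H^1(\mathbb R)$. Put $Z_n=\bigotimes_jV_n^j$, and assume:

* **(T1)** For each $j$ and $\chi\in C_c^\infty(\mathbb R)$ there are linear maps $B_n:V_n^j\to V_n^j$ with $\|\chi u-B_nu\|_{H^s}\le o(1)\|u\|_{H^s}$ for $s=0,1$.
* **(T2)** For some compactly supported Lipschitz function $\chi_0$, we have $\operatorname{dist}((1-\chi_0)u,X_n\cap Z_n)\le o(1)\|u\|$ uniformly for $u\in X_n\cup Z_n$.

**Theorem 5.** For (C), conditions (G1), (G2), (T1) and (T2) imply spectral convergence.

This covers Lagrange elements that are shape regular and refined on bounded sets, and have tensor-product form outside a fixed ball. Distant elements may have any size and aspect ratio. The coordinate axes may also be compactified.

The last theorem shows that (N) and (M) cannot be omitted from Theorem 3.

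**Theorem 6.** Consider (C) with $\Omega=\mathbb R^2$ and $\sigma_1(x_1)=\sigma$ for large $x_1$. Then $\zeta=1+i\sigma$, and $L$ has no eigenvalues in $\Lambda$. Fix any
$$\lambda=s+t\zeta^{-2}\in\Lambda,\qquad s>36/w_2^2,\quad t>0 .$$

* (a) No bounded operator $T$ with $\operatorname{supp}Tu\subset\operatorname{supp}u$ for all $u$ makes $T^*L(\lambda)$ a compact perturbation of a coercive operator.
* (b) There are exhausting convex polygons $D_n$ for which $L_n(\lambda)$ on $H^1_0(D_n)$ is not uniformly invertible.
* (c) There are exhausting Lipschitz domains whose truncated problems have eigenvalues $\lambda_n\to\lambda$.
* (d) There are piecewise linear spaces on uniformly shape-regular meshes of exhausting boxes, satisfying (G1) and (G2), for which $\lambda$ is an eigenvalue of every $L_n$.

## 3. A Liouville theorem

**Lemma 7.** Let $k\ge1$, and let $\gamma:\mathbb R^k\to\mathbb C^k$ be Lipschitz and satisfy (S1).

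* (a) At each point of differentiability, $|m|\ge c'>0$ and $\int_{\mathbb R^k}(1-i\,Jy\cdot Jy)^{-k}dy\ne0$.
* (b) If $h$ is holomorphic near $\gamma(G)$, where $G$ is open, then $\operatorname{div}(A\nabla(h\circ\gamma))=m\,(\Delta h)\circ\gamma$ in $\mathcal D'(G)$.

*Proof.* (a) Put $\mathcal J(Q)=\int(1+y\cdot Qy)^{-k}dy$. For real positive definite $Q$, a substitution gives
$$\mathcal J(Q)^2\det Q=\mathcal J(I)^2 .$$
By analytic continuation, this holds for all complex symmetric $Q$ with positive definite real part.

Now take $Q=-iJ^TJ$. By (S1), $\operatorname{Re}Q\ge0$, and $|1+y\cdot(Q+\delta I)y|\ge\max(1,c|y|^2)$ for $\delta\ge0$. Letting $\delta\downarrow0$, dominated convergence extends the identity to $Q$. Thus $\mathcal J(Q)\ne0$. Since $|\mathcal J(Q)|\le C$, the identity also bounds $|m|^2=|\det Q|$ from below.

(b) We have $A\nabla(h\circ\gamma)=(\operatorname{adj}J)\,(\nabla h)\circ\gamma$. For smooth $\gamma$, the divergence of the right side is $m\,(\Delta h)\circ\gamma$, by the chain rule and the Piola identity $\sum_i\partial_i(\operatorname{adj}J)_{ij}=0$. The Lipschitz case follows by mollifying $\gamma$. ∎

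For $\lambda\in\Lambda$, the nonzero numbers $\zeta^{-2}$ and $-\lambda$ do not point in opposite directions. We may therefore fix $\tau$ with
$$|\tau|=1,\qquad\operatorname{Re}(\tau\zeta^{-2})>0,\qquad \operatorname{Re}(-\tau\lambda)>0. \tag{1}$$

**Proposition 8.** Let $\gamma(x)=(\gamma_0(x'),\zeta x'')$ be Lipschitz and satisfy (S1) and (S2). Let $D=\mathbb R^k\times U$ be open, and let $\lambda\in\Lambda$. Suppose that

* $\chi u\in H_0^1(D)$ for all $\chi\in C_c^\infty(\mathbb R^d)$;
* $\int\langle x\rangle^{-N}(|u|^2+|\nabla u|^2)<\infty$ for some $N\geq0$;
* $a_\lambda(u,\varphi)=0$ for all $\varphi\in C_c^\infty(D)$.

Then $u=0$.

*Proof.* Let $J_0,m_0,A_0$ be the coefficients of $\gamma_0$. Integration over $\mathbb R^0$ means evaluation. After division by $\zeta^{d-k}$, the equation reads
$$\int A_0\nabla'u\cdot\nabla'\varphi+m_0\big(\zeta^{-2}\nabla''u\cdot\nabla''\varphi-\lambda u\varphi\big)=0. \tag{2}$$

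*Step 1: Gaussian averages of $u$ vanish.* Fix $z\in\mathbb R^k$, and put $q_z(x')=q((x',0),(z,0))$. By (S2), $q_z=\zeta^2|x'|^2+o(|x'|^2)$. Hence, for $t$ in the half-plane $\mathbb H=\{\operatorname{Re}(t\zeta^{-2})>0\}$, the function
$$g_t(x')=t^{-k/2}e^{-q_z(x')/(4t)}$$
and its first derivatives have Gaussian decay, locally uniformly in $t$. By Lemma 7(b), $\operatorname{div}(A_0\nabla g_t)=m_0\partial_tg_t$. Define
$$W_t(x'')=\int g_t(x')\,m_0(x')\,u(x',x'')\,dx'.$$

Let $w=(M^2+|x''|^2)^{-N/2}$ with $M\ge1$, and let $\|\cdot\|_w$ be the norm of $L^2(w\,dx'')$. Then
$$|\nabla w|\le (N/M)\,w,\qquad \langle x'\rangle^{-N}w\le\langle x\rangle^{-N}.$$
The function $u$ is a limit of $C_c^\infty(D)$ functions in the $H^1$ norm with weight $\langle x\rangle^{-N}$. By Cauchy–Schwarz, $t\mapsto W_t$ is therefore holomorphic with values in the closure of $C_c^\infty(U)$ in $H^1(w\,dx'')$.

By (1), $\operatorname{Re}(q_z/\tau)\ge c|x'|^2-C$. Hence
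$$\|W_{s\tau}\|_w^2\le C\int e^{-c|x'|^2/(2s)}\langle x'\rangle^Ndx'\le Cs^{(N+k)/2}\qquad(s\ge1). \tag{3}$$

The Gaussian decay permits the test function $\varphi=g_t(x')\psi(x'')$ in (2), with $\psi\in C_c^\infty(U)$. Since $A_0$ is symmetric, we obtain
$$\int\partial_tW_t\,\psi=\int\zeta^{-2}\nabla W_t\cdot\nabla\psi-\lambda W_t\psi .$$
By density we may take $\psi=w\overline{W_t}$. Writing $W=W_{s\tau}$ and using (1), we get, for $M$ large,
$$\frac12\frac{d}{ds}\|W\|_w^2\ge c\big(\|\nabla W\|_w^2+\|W\|_w^2\big)-\frac CM\|\nabla W\|_w\|W\|_w\ge\frac c2\|W\|_w^2 .$$
A nonzero value of $W$ would thus force exponential growth, contradicting (3). So $W_{s\tau}=0$ for $s\ge1$. By holomorphy, $W_t=0$ for all $t\in\mathbb H$. If $k=0$, then $W_t=u$ and we are done.

*Step 2: recovering $u$.* Let $k\ge1$. Fix $\psi\in C_c^\infty(U)$, and put $f=m_0\int u\psi\,dx''$. Step 1 says that $\int e^{-pq_z}f\,dx'=0$ whenever $\operatorname{Re}(p\zeta^2)>0$.

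Since $\operatorname{Im}\zeta^2\ge0$, this applies to $p=\zeta^{-2}-is$ for all $s\ge0$. Thus $\mu=e^{-q_z/\zeta^2}f\in L^1$ satisfies
$$\int e^{isq_z}\mu\,dx'=0\qquad(s\ge0).$$
By (S1), $|e^{isq_z}|\le1$. Multiplying by $\varepsilon^ks^{k-1}e^{-\varepsilon^2s}$ and integrating over $s>0$ gives
$$\int\varepsilon^{-k}\big(1-iq_z/\varepsilon^2\big)^{-k}\mu\,dx'=0 .$$
By (S1) again, this kernel is bounded by $C\varepsilon^{-k}(1+|x'-z|/\varepsilon)^{-2k}$.

Let $z$ be both a Lebesgue point of $f$ and a point of differentiability of $\gamma_0$. Letting $\varepsilon\to0$ gives
$$f(z)\int\big(1-i\,J_0(z)y\cdot J_0(z)y\big)^{-k}dy=0 .$$
By Lemma 7(a), $f=0$ a.e. Since $m_0\ne0$ a.e. and $\psi$ is arbitrary, $u=0$. ∎

## 4. The compactness argument

We use the following form of Caccioppoli's inequality.

**Lemma 9.** Let $a^{(n)}_\lambda$ be forms whose coefficients $A_n,m_n$ are translates of $A,m$. Let $u_n\rightharpoonup0$ in $H^1_{\rm loc}$, and let $\chi\in C_c^\infty$ be real. Suppose that $\operatorname{Re}(\eta_nA_n\xi\cdot\bar\xi)\ge c|\xi|^2$ on $\operatorname{supp}\chi$, for constants $|\eta_n|=1$. If $a_\lambda^{(n)}(u_n,\chi^2u_n)\to0$, then $\|\chi u_n\|\to0$.

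*Proof.* By Rellich's theorem, $u_n\to0$ in $L^2_{\rm loc}$. Hence
$$a^{(n)}_\lambda(u_n,\chi^2u_n)=\int\chi^2A_n\nabla u_n\cdot\nabla\bar u_n+o(1).$$
Multiplying by $\eta_n$ and taking real parts gives $\|\chi\nabla u_n\|_0\to0$. ∎

**Proposition 10.** Assume (S1)–(S4). Let $X_n\subset X$ be any closed subspaces satisfying (G1)–(G3), and let $\lambda\in\Lambda$. Then
$$u_n\in X_n,\quad u_n\rightharpoonup0,\quad \|L_n(\lambda)u_n\|\to0\qquad\Longrightarrow\qquad\|u_n\|\to0. \tag{4}$$

*Proof.* Put $f_n=L_n(\lambda)u_n$ and $e_n=|u_n|^2+|\nabla u_n|^2$.

*Step 1: $u_n\to0$ in $H^1_{\rm loc}$.* By (G2), $a_\lambda(u_n,\chi^2u_n)\to0$ for every cutoff $\chi$ that is constant near $\Omega^c$. Apply Lemma 9 first to a cutoff supported in $O$ and equal to one near $\Omega^c$; on $O$ we have $A=I$. Then apply it, using (S4), to cutoffs supported in small balls in $\Omega$. Finitely many such cutoffs suffice for any compact set. This step does not use (G3).

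*Step 2: $\int_{N_\varepsilon}e_n\to0$ for each $\varepsilon>0$.* Suppose instead that these integrals have a positive lower bound along a subsequence. By Step 1, there are $R_n\to\infty$ with $\int_{B(0,R_n+1)}e_n\to0$. Put $\beta_n=\|f_n\|+1/n$, and define
$$E_n(y)=\int_{B(y,1)}e_n,\qquad F_n(y)=\int\langle x-y\rangle^{-d-1}\Big(e_n+\frac{|f_n|^2+|\nabla f_n|^2}{\beta_n}\Big)dx .$$
For a.e. $x\in N_\varepsilon$ we have $B(x,1)\subset\Sigma_\varepsilon$. Fubini's theorem therefore gives, for large $n$,
$$\int_{\Sigma_\varepsilon\setminus B(0,R_n)}E_n\ge c>0,\qquad\int_{\mathbb R^d}F_n\le C .$$
Consequently there are $y_n\in\Sigma_\varepsilon$ with $|y_n|\ge R_n$ and $F_n(y_n)<C'E_n(y_n)$, where $C'$ is independent of $n$. Set
$$\tilde u_n=E_n(y_n)^{-1/2}u_n(\cdot+y_n),\qquad \tilde f_n=E_n(y_n)^{-1/2}f_n(\cdot+y_n).$$
Then
$$\|\tilde u_n\|_{H^1(B(0,1))}=1,\qquad \int\langle x\rangle^{-d-1}(|\tilde u_n|^2+|\nabla\tilde u_n|^2)\le C',\qquad \tilde f_n\to0\text{ in }H^1_{\rm loc}. \tag{5}$$
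The translated forms satisfy
$$a^{(n)}_\lambda(\tilde u_n,v)=\langle\tilde f_n,v\rangle_{H^1}\qquad(v\in Y_n). \tag{6}$$

Pass to a subsequence as in (G3), along which also $\tilde u_n\rightharpoonup u$ in $H^1_{\rm loc}$. The limit scaling inherits (S1) and (S2). By (S3), $J(\cdot+y_n)$ converges in $L^1_{\rm loc}$ to its Jacobian. Since $J$ is bounded and $|m|$ is bounded below, the translates of $A$ and $m$ converge boundedly, and locally in measure, to the limit coefficients.

Insert the test functions from (G3b) into (6). In the limit, $u$ solves the homogeneous limit equation on $D$. By (5) and (G3c), Proposition 8 applies, so $u=0$.

Now let $\chi$ be a real cutoff supported in a ball of radius $r_0$. By (G3c), (5) and (6), we have $a_\lambda^{(n)}(\tilde u_n,\chi^2\tilde u_n)\to0$. Lemma 9 and a finite cover give $\tilde u_n\to0$ in $H^1(B(0,1))$. This contradicts (5).

*Step 3.* Outside $N_\varepsilon$ we have $A=\zeta^{d-2}I+O(\varepsilon)$ and $m=\zeta^d+O(\varepsilon)$. Since $a_\lambda(u_n,u_n)\to0$, Step 2 yields
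$$\limsup_n\Big|\zeta^{-2}\|\nabla u_n\|_0^2-\lambda\|u_n\|_0^2\Big|\le C\varepsilon .$$
By (1), the modulus on the left is at least $c\|u_n\|^2$. Let $\varepsilon\to0$. ∎

## 5. Proofs of Theorems 1 and 2

*Proof of Theorem 1.* **Fredholm property.** The constant sequence $X_n=X$ satisfies (G1)–(G3), with $k=d$ and $D=\mathbb R^d$, by the Arzelà–Ascoli theorem. By (4), $L(\lambda)$ has finite-dimensional kernel and closed range. Since $A$ is symmetric,
$$L(\lambda)^*u=\overline{L(\lambda)\bar u}. \tag{7}$$
Thus $L(\lambda)$ is Fredholm of index zero.

**Resonances.** We use the complex-distance Green's function, as in [6, 7, 9]. Put $\mathcal P(\lambda)=-\operatorname{div}A\nabla-\lambda m$. For $f\in L^2$ with compact support in $O$, define
$$\tilde R_\omega f(x)=\int\Phi_\omega(\rho(x,y))f(y)\,dy,\qquad \rho=\sqrt q,\quad 0\le\arg\rho\le\pi/2 .$$
On $O$ this equals $R_\omega f$. Outside $\operatorname{supp}f$ it is annihilated by $\mathcal P(\lambda)$, by (S1) and Lemma 7(b). Hence $\mathcal P(\lambda)\tilde R_\omega f=f$ on $\mathbb R^d$.

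By (S2), $\rho(x,y)=\zeta|x|+o(|x|)$ uniformly for $y\in\operatorname{supp}f$. Hankel asymptotics then show that, for $b<\operatorname{Im}(\zeta\omega_0)$,
$$\omega\mapsto e^{b|x|}\tilde R_\omega f\in H^1(\mathbb R^d)\quad\text{is holomorphic near }\omega_0. \tag{8}$$

Fix $\chi\in C_c^\infty(O)$ equal to one near $\Omega^c$, and put $f[u]=2\nabla\chi\cdot\nabla u+u\Delta\chi$. Let $u$ be an outgoing solution. Then $(-\Delta-\lambda)((1-\chi)u)=f[u]$, and $(1-\chi)u-R_\omega g$ has compact support for some $g$. Since $R_\omega$ is a left inverse of $-\Delta-\lambda$ on compactly supported functions,
$$u=\chi u+R_\omega f[u].$$
By Proposition 8, $\mathcal P(\lambda)$ is injective on $H^1(\mathbb R^d)$. Every $\tilde u\in\ker L(\lambda)$ therefore satisfies
$$\tilde u=\chi\tilde u+\tilde R_\omega f[\tilde u].$$

Consider the maps $u\mapsto\chi u+\tilde R_\omega f[u]$ and $\tilde u\mapsto\chi\tilde u+R_\omega f[\tilde u]$. By the last two identities, they preserve restrictions to $O$. Their images solve the required equations on $O\cap\Omega$ and outside $\operatorname{supp}\chi$, hence in $\Omega$. The same identities show that the maps are mutually inverse.

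For $\omega=e^{i\pi/4}$, an outgoing solution lies in $X$ and satisfies $\|\nabla u\|_0^2=i\|u\|_0^2$, so it vanishes. Hence $L(i)$ is invertible. Discreteness follows from the analytic Fredholm theorem.

**Decay.** Let $u_0,\dots,u_l$ be a Jordan chain at $\lambda_0$. Put
$$u(\lambda)=\sum_j(\lambda-\lambda_0)^ju_j,\qquad v(\lambda)=(1-\chi)u(\lambda)-\tilde R_\omega f[u(\lambda)].$$
Then $\mathcal P(\lambda)v(\lambda)=-(\lambda-\lambda_0)^{l+1}(1-\chi)mu_l$. By injectivity of $\mathcal P(\lambda_0)$, the Taylor coefficients of $v$ of orders $0,\dots,l$ vanish successively. Thus $(1-\chi)u_j$ is a Taylor coefficient of $\tilde R_\omega f[u(\lambda)]$, and (8) gives the decay. ∎

For Theorem 2 we use Karma's theorem [15], in the Galerkin form of [16, Proposition 2.7]:

> Let $L$ be a holomorphic Fredholm operator function on a connected open set, invertible at some point. Assume (G1), and that every $L_n(\lambda)$ is Fredholm of index zero. Assume also *regularity*: for each $\lambda$, a bounded sequence $u_n\in X_n$ is relatively compact whenever $(L_n(\lambda)u_n)$ is. Then statements 1 and 2 of §2.2 hold, with $\delta_n^*$ formed from the generalized eigenspace of the adjoint.

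*Proof of Theorem 2.* By (7), the generalized eigenspace of the adjoint is $\bar E$.

The Fredholm condition is trivial in finite dimensions. For a fixed space $H^1_0(\Omega_n)$, Lemma 9 and a finite cover show that a weakly null sequence with vanishing residual converges strongly. Together with the analogue of (7), this shows that $L_n(\lambda)$ is Fredholm of index zero.

To check regularity, suppose that $u_n\rightharpoonup u$ and $L_n(\lambda)u_n\to f$ along a subsequence. By (G1), $L(\lambda)u=f$. Let $\Pi_n$ be the orthogonal projection onto $X_n$. Then $u_n-\Pi_nu\rightharpoonup0$ and $L_n(\lambda)(u_n-\Pi_nu)\to0$. Our hypotheses pass to subsequences, so (4) gives $u_n\to u$. ∎

This proof used (G2) and (G3) only through (4).

## 6. Proofs of Theorem 3 and Corollary 4

*Proof of Theorem 3.* **The limit cylinder.** Let $y_n$ be as in (G3). Along a subsequence, the translated scalings converge locally uniformly, and $J(\cdot+y_n)\to J_\infty$ in $L^1_{\rm loc}$. We may also assume that $\overline{D_n}-y_n$ converges in the Kuratowski sense to a closed convex set $\mathcal C$.

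Put $D=\operatorname{int}\mathcal C$. By convexity, compact subsets of $D$ eventually lie in $D_n-y_n$. Compact sets disjoint from $\mathcal C$ are eventually disjoint from $D_n-y_n$. Weak limits of functions in $Y_n$ therefore vanish a.e. outside $D$. Since $D$ is convex, these limits are locally in $H^1_0(D)$.

If $D$ is empty or equals $\mathbb R^d$, take $k=d$. Otherwise, let the $x''$-space be the span of the normals at regular points of $\partial D$. The set $\mathcal C$ is the intersection of its supporting half-spaces at these points, so $D=\mathbb R^k\times U$.

Each regular point of $\partial D$, with normal $\nu$, is a limit of regular points of $\partial D_n-y_n$. Their normals converge to $\nu$, because any limit of them is a supporting normal. By (N), $J_\infty\nu=J_\infty^T\nu=\zeta\nu$ a.e. Thus $J_\infty$ is block diagonal with second block $\zeta I$, which gives (G3a).

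For $X_n=H^1_0(\Omega_n)$, the remaining conditions are now immediate, since these spaces are invariant under multiplication by cutoffs.

**Finite elements.** Let $\mathcal I_n$ be nodal interpolation. We use the superapproximation estimate [17]
$$\|\chi u-\mathcal I_n(\chi u)\|_{H^1(T)}\le Ch_T\|\chi\|_{W^{2,\infty}}\|u\|_{H^1(T)}, \tag{9}$$
valid for $u\in X_n$ and elements $T$ of diameter $h_T\le1$. To see it, pick $x_T\in T$ and write
$$(1-\mathcal I_n)(\chi u)=(1-\mathcal I_n)\big[(\chi-\chi(x_T))(u-u(x_T))\big]+u(x_T)(1-\mathcal I_n)\chi .$$
Then use the $W^{1,\infty}$ interpolation bounds and the equivalence of norms on polynomials.

For small $\varepsilon$ we have $O\subset\Sigma_\varepsilon$. Hence (M) forces refinement on every fixed ball, as well as on the balls $B(y_n,R)$. Interpolating smooth compactly supported functions gives (G1) and (G3b). Estimate (9) gives (G2) and the rest of (G3c). Now apply Theorem 2. ∎

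*Proof of Corollary 4.* **Convex gradients.** In (C) and (K) we have $\gamma=x+i\nabla F$, with $F$ convex and $0\le D^2F\le\tan\vartheta$; see (10) below for (K). This form of scaling is standard [14, §4.5].

For smooth $F$ we have $\gamma(x)-\gamma(y)=(I+iH)(x-y)$, with $H$ real symmetric and $0\le H\le\tan\vartheta$. Diagonalizing $H$ gives
$$\operatorname{Im}q\ge0,\qquad\operatorname{Re}(e^{-i\vartheta}q)\ge\cos\vartheta\,|x-y|^2 .$$
Mollification gives (S1) in general.

At a.e. point, $A$ is diagonal in a real orthonormal basis, with entries $m/(1+ih_j)^2$, where the $h_j$ are the eigenvalues of $D^2F$. The arguments of these entries lie in $[-\vartheta,(d-1)\vartheta]$. This gives (S4), with a single $\eta$, if $d\vartheta<\pi$.

If instead $D^2F$ is uniformly continuous, take $\eta=e^{i\vartheta}|m(y)|/m(y)$ on a small ball about $y$. This covers continuous Cartesian profiles.

**Family (C).** Take $\zeta=1+i\sigma$. Then $J-\zeta I=i\operatorname{diag}(\sigma_j(x_j)-\sigma)$. Since $\sigma_j\to\sigma$, this gives (S2), (S3), condition (N) for boxes, and the inclusion $\Sigma_\varepsilon\subset\{\min_j|x_j|\le R_\varepsilon\}$. Also
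$$|(J-\zeta I)\hat x|\le\sum_j|\sigma_j(x_j)-\sigma|\,\frac{|x_j|}{|x|}\to0\qquad(|x|\to\infty),$$
which gives (N) for asymptotically round domains.

**Family (K).** Almost everywhere outside $K$, the matrix $DP$ is symmetric, with $0\le DP\le I$ and $DP\,\nu=0$. Differentiation gives
$$D^2F=\alpha(t)\,\nu\nu^T+\Big(\frac1t\int_0^t\alpha\Big)(I-DP-\nu\nu^T). \tag{10}$$
With $\zeta=1+i\sigma$, it follows that $J=\zeta I-i\sigma DP+o(1)$ at infinity. Since $P$ is bounded, (S2) holds. Since $\nu-\hat x\to0$, we have $(J-\zeta I)\hat x\to0$, and hence (N) for asymptotically round domains.

If $K$ is a polytope, $DP$ is constant on each cell of a finite partition into convex sets. Translates of the indicator function of a convex set are relatively compact in $L^1_{\rm loc}$. This gives (S3).

Let $K$ be strictly convex, and suppose $|y_n|\to\infty$ and $\hat y_n\to e$. Then $P(\cdot+y_n)$ converges boundedly to a constant, namely the unique point of $K$ with outer normal $e$. So $DP(\cdot+y_n)\to0$ in distributions. Because $DP\ge0$, the convergence holds in $L^1_{\rm loc}$. This gives (S3), and (N) for all convex $D_n$.

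**Family (R).** Write $\tilde r=se^{i\phi}$ and $\theta=\arctan\alpha$. The map $r\mapsto s$ is a locally bi-Lipschitz bijection of $[0,\infty)$. Differentiating $\log\tilde r$ gives
$$\frac{ds}{dr}=|1+i\alpha|\cos(\theta-\phi),\qquad \beta:=s\frac{d\phi}{ds}=\tan(\theta-\phi). \tag{11}$$
Both $\theta$ and $\phi$ tend to $\theta_\infty=\arctan\alpha_\infty\in(0,\pi/2]$. On bounded intervals they stay in a compact subset of $[0,\pi/2)$. Thus $\beta$ is bounded and tends to zero.

The form $a_\lambda$ is invariant under orientation-preserving, locally bi-Lipschitz real changes of variables. In the variable $y=s\hat x$ we have $\gamma=e^{i\phi}y$. With $\Pi=\hat y\hat y^T$,
$$J=e^{i\phi}(I+i\beta\Pi),\qquad A=e^{i(d-2)\phi}\big((1+i\beta)^{-1}\Pi+(1+i\beta)(I-\Pi)\big).$$
Hence $\gamma$ is Lipschitz and $J\to\zeta I$ at infinity, with $\zeta=e^{i\theta_\infty}$. This gives (S2) and (S3). It also shows that each $\Sigma_\varepsilon$ is bounded, so (G3) is vacuous. Condition (S4) holds because $\phi$ is Lipschitz in $s$ and $\beta$ is bounded.

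In the original variable, $\operatorname{Re}\gamma=x$ and $\operatorname{Im}\gamma$ is the gradient of a convex function. Hence $\operatorname{Im}q\ge0$. If $y_1,y_2$ form the angle $\psi$, then
$$q=(\tilde r_1-\tilde r_2e^{i\psi})(\tilde r_1-\tilde r_2e^{-i\psi}).$$
Each factor has modulus at least $|s_1-s_2|$, and also at least $s_2|1-e^{i\psi}|-C|s_1-s_2|$. Each is therefore at least $c|y_1-y_2|$ in modulus, which proves (S1).

Conditions (G1) and (G2) are checked as in the proof of Theorem 3, and the check can be made in any locally bi-Lipschitz coordinates. Indeed, compactly supported functions are dense in $X$, and the norms in the two coordinate systems are equivalent on compact sets. Moreover, (G2) extends from smooth to Lipschitz cutoffs by mollification, because
$$\|\chi u\|\le C\big(\|\chi\|_{L^\infty}+\|\nabla\chi\|_{L^{d+2}}\big)\|u\|. \tag{12}$$
This completes the proof. ∎

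**Comparison with [2].** Assumptions 2.2 and 3.1(1) of [2] imply that $\alpha=(r\tilde\alpha)'$ is nonnegative, locally bounded, and has a limit in $(0,\infty]$. So those profiles belong to (R). By (11), the weighted space of [2] becomes $H^1_0(\Omega)$, with an equivalent norm, in the variable $y$.

Condition (G2) is the discrete commutator property established in the proof of [2, Theorem 5.5]. That argument uses only that the multiplier is smooth and is locally constant outside a compact subset of $\Omega$. Corollary 4 thus contains the spectral convergence statements of [2, Theorems 4.2 and 5.6]. It contains that of Theorem 6.7 for locally bi-Lipschitz compactifications.

## 7. Proof of Theorem 5

Fix $\lambda\in\Lambda$. For $u\in Z_n$, put
$$\mathcal R_n(u)=\sup\{|a_\lambda(u,v)|:v\in Z_n,\ \|v\|=1\}.$$
We first show that, for large $n$,
$$\|u\|\le C\,\mathcal R_n(u)\qquad(u\in Z_n). \tag{13}$$

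*Step 1: an $L^2$ resolvent bound.* Put $m_j=1+i\sigma_j$, and define $H_j$ on $V_n^j$ by
$$\int m_j(H_ju)\bar v=\int m_j^{-1}u'\bar v'\qquad(v\in V_n^j).$$
This is well defined because $\operatorname{Re}m_j=1$. The quotient $\int m_j^{-1}|u'|^2\big/\int m_j|u|^2$ lies in the closed sector $S=\{-2\vartheta\le\arg z\le0\}$. Hence, in the $L^2$ operator norm,
$$\|(z-H_j)^{-1}\|_{L^2\to L^2}\le C/\operatorname{dist}(z,S)\qquad(z\notin S).$$

Apply Theorem 2 with $d=1$ and $\Omega=\mathbb R$. There (G2) follows from (T1), (G3) is vacuous, and Proposition 8 excludes eigenvalues. So these resolvents are also uniformly bounded on each compact subset of $\Lambda$, for large $n$.

Choose $\vartheta<\vartheta'<\pi/2$ and $0<d\delta<\operatorname{dist}(\lambda,\mathbb C\setminus\Lambda)$. For $R$ large, put
$$G=\{z:\operatorname{dist}(z,\mathbb C\setminus\Lambda)<\delta\}\cup\{z:|z|>R,\ |\arg z+\vartheta|<\vartheta'\}.$$
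The set $S\setminus G$ is a compact subset of $\Lambda$. For large $n$, the spectrum of $H_j$ therefore lies in $G$, and its resolvent is bounded by $C/(1+|z|)$ on $\partial G$.

For $z_1,\dots,z_d\in\bar G$ we have
$$\Big|\sum z_j-\lambda\Big|\ge c\Big(1+\sum|z_j|\Big).$$
If all $|z_j|<R$, this follows from the choice of $\delta$. Otherwise it follows, for $R$ large, from the inequality $\operatorname{Re}(e^{i\vartheta}z)\ge|z|\cos\vartheta'-2\delta$ on $\bar G$.

Let $H=\sum H_j$ on $Z_n$, with $H_j$ acting on the $j$th factor. Cauchy's formula gives
$$(H-\lambda)^{-1}=\frac1{(2\pi i)^d}\int_{(\partial G)^d}\frac{\bigotimes_j(z_j-H_j)^{-1}}{\sum z_j-\lambda}\,dz_1\cdots dz_d .$$
The integrand has norm at most $C\prod(1+|z_j|)^{-1-1/d}$. Thus $(H-\lambda)^{-1}$ is uniformly bounded in $L^2$.

On $Z_n$ we have $a_\lambda(w,v)=\int m\,((H-\lambda)w)\bar v$. The operator representing $\int m\,w\bar v$ is a tensor product of operators whose inverses have $L^2$ norm at most one. Hence, for each $g\in L^2$, the problem
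$$w\in Z_n,\qquad a_\lambda(w,v)=\int g\bar v\quad(v\in Z_n) \tag{14}$$
has a solution with $\|w\|_0\le C\|g\|_0$.

*Step 2: the $H^1$ bound.* There is a product $\eta=\prod\eta_j(x_j)$, with $\eta_j\in\mathbb C+C_c^\infty(\mathbb R)$, such that $\operatorname{Re}(\bar\eta A\xi\cdot\bar\xi)\ge c|\xi|^2$. If $d\vartheta<\pi$, take $\eta$ constant. For continuous profiles, let $\bar\eta$ approximate $e^{i\vartheta}/m$ uniformly.

Tensorizing (T1) gives $\operatorname{dist}(\eta u,Z_n)\le o(1)\|u\|$ on $Z_n$. Testing with an approximation of $\eta u$ yields, for large $n$,
$$\|u\|\le C(\mathcal R_n(u)+\|u\|_0)\qquad(u\in Z_n). \tag{15}$$
In particular, the solution of (14) satisfies $\|w\|\le C\|g\|_0$. Taking $g=v=\bar u$ in (14) gives
$$\|u\|_0^2=a_\lambda(w,\bar u)=a_\lambda(u,\bar w)\le C\,\mathcal R_n(u)\|u\|_0 .$$
Together with (15), this proves (13).

*Step 3: proof of (4).* Let $u_n$ satisfy the hypotheses of (4). By Step 1 of Proposition 10, $u_n\to0$ in $H^1_{\rm loc}$. By (T2), there are then $z_n\in X_n\cap Z_n$ with $\|u_n-z_n\|\to0$. Uniformly for unit vectors $v\in Z_n$,
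$$a_\lambda(z_n,v)=a_\lambda(u_n,\chi_0v)+a_\lambda(u_n,(1-\chi_0)v)+o(1)=o(1).$$
Here the first term tends to zero by local convergence, and the second by (T2) and the vanishing residual. By (13), $z_n\to0$. Thus (4) holds, and the proof of Theorem 2 applies. ∎

For the Lagrange elements described after Theorem 5, take $B_nu=\mathcal I_n(\chi u)$. Choose $\chi_0=1$ near the ball outside which the mesh has tensor form. Then $u-\mathcal I_n(\chi_0u)\in X_n\cap Z_n$ for large $n$. Estimate (9) holds for tensor-product elements, and with $L^2$ norms on both sides, by the same argument. This gives (T1) and (T2). Compactified coordinates are handled by (12).

## 8. Proof of Theorem 6

Proposition 8 shows that $L$ has no eigenvalues in $\Lambda$. For large $t_0$, let $\mathcal S=\{x_1>t_0,\ |x_2|<w_2\}$. If $u$ is supported in $\mathcal S$, then
$$a_\lambda(u,v)=\zeta\int\zeta^{-2}\partial_1u\,\partial_1\bar v+\partial_2u\,\partial_2\bar v-\lambda u\bar v .$$
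Put $b=\pi/(2\sqrt s)<w_2$ and
$$Q_n=(n+1,\ n+1+\pi/\sqrt t)\times(-b,b).$$
For large $n$ we have $Q_n\subset\mathcal S$. The first Dirichlet eigenfunction $\phi_n$ of the Laplacian on $Q_n$ satisfies
$$a_\lambda(\phi_n,v)=0\qquad(v\in H^1_0(Q_n)). \tag{16}$$

**(a)** Normalize so that $\|\phi_n\|=1$. Then $\phi_n\rightharpoonup0$. If $T$ preserves supports, then $T\phi_n\in H^1_0(Q_n)$. By (16), $\langle(T^*L(\lambda)+\mathcal K)\phi_n,\phi_n\rangle\to0$ for every compact $\mathcal K$. This excludes coercivity.

**(b)** Take $D_n=\{|x_1|/n^2+|x_2|/n<1\}$. Its half-width at $x_1>0$ is $b_n(x_1)=n-x_1/n$. Choose $\xi_n$ with $b_n(\xi_n)=b$, and fix $0\ne\chi\in C_c^\infty(\mathbb R)$. For large $n$, the function
$$u_n=\chi\Big(\frac{x_1-\xi_n}{\sqrt n}\Big)\,e^{i\sqrt t\,x_1}\cos\frac{\pi x_2}{2b_n(x_1)}$$
belongs to $H^1_0(D_n)$ and is supported in $\mathcal S$. On its support, $b_n=b+O(n^{-1/2})$. Differentiation gives
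$$\|(-\zeta^{-2}\partial_1^2-\partial_2^2-\lambda)u_n\|_{L^2(D_n)}\le Cn^{-1/2}\|u_n\|_0 .$$
Hence $\|L_n(\lambda)u_n\|/\|u_n\|\to0$.

**(c)** Fix a large $n$, and let $G_0=(-n,n)^2\cup Q_n$. Join its two components by a corridor $|x_2|<\delta$ to obtain a Lipschitz domain $G_\delta$. Then $\bigcap_{\delta>0}H^1_0(G_\delta)=H^1_0(G_0)$.

For $\lambda_*=-e^{-i\vartheta}$, the form $a_{\lambda_*}$ is coercive, since the diagonal entries of $A$ and the function $-\lambda_*m$ have arguments in $[-\vartheta,\vartheta]$. For $\delta\ge0$, define compact operators $S_\delta$ on $L^2(\mathbb R^2)$ by
$$S_\delta f\in H_0^1(G_\delta),\qquad a_{\lambda_*}(S_\delta f,v)=\int mf\bar v\quad(v\in H^1_0(G_\delta)).$$
If $f_\delta\rightharpoonup f$ as $\delta\to0$, every weak $H^1$ limit of $S_\delta f_\delta$ lies in $H_0^1(G_0)$ and equals $S_0f$. Rellich's theorem then gives $S_\delta\to S_0$ in operator norm.

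By (16), $(\lambda-\lambda_*)^{-1}$ is a nonzero eigenvalue of $S_0$. It is therefore a limit of eigenvalues of $S_\delta$. Choose $\delta=\delta(n)$ so small that the problem on $G_\delta$ has an eigenvalue within $1/n$ of $\lambda$.

**(d)** Put $h_1=6/\sqrt t$ and $h_2=6/\sqrt s<w_2$. Take a rhombus
$$\{|x_1-\xi|/h_1+|x_2|/h_2\le1\}\subset\mathcal S .$$
Divide it into four triangles along its diagonals, and divide each of these into three at its centroid. Let $u$ be the signed sum of the four centroid hat functions that is odd across both diagonals.

Consider any mesh containing this patch, and any continuous piecewise linear $v$ on it. By symmetry, only the part of $v$ on the rhombus that is odd across both diagonals contributes to $a_\lambda(u,v)$. That part vanishes at the five nodes on the diagonals, so it is a multiple of $u$.

On a quarter triangle of area $\mathsf a$, the centroid hat function $\varphi$ satisfies
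$$\|\varphi\|_0^2=\mathsf a/6,\qquad \|\partial_j\varphi\|_0^2=6\mathsf a/h_j^2 .$$
Consequently
$$a_\lambda(u,u)=\zeta\Big(\frac{36}{\zeta^2h_1^2}+\frac{36}{h_2^2}-\lambda\Big)\|u\|_0^2=0 .$$
Thus $u$ is an exact discrete eigenfunction with eigenvalue $\lambda$.

To build the meshes, triangulate the grid $h_1\mathbb Z\times h_2\mathbb Z$ with alternating diagonals. Refine by newest-vertex bisection to size $1/n$ in $B(0,n)$, which changes only a bounded region. Insert the patch into an untouched rhombus in $\mathcal S$, and truncate to a larger grid box. These meshes are uniformly shape regular. They satisfy (G1) and (G2) by interpolation and (9). ∎
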